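\documentclass{amsart}
\usepackage{amssymb,amsmath,geometry,hyperref}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}\newcommand{\cX}{\mathcal X}
\newcommand{\bZ}{\mathbf Z}\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Smooth and positive densities for $\Phi^4_3$]{Smooth and positive densities for the dynamic $\Phi^4_3$ model under a sharp H\"ormander condition}
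\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $\Phi^4_3$ equation on the torus, driven by the convolution of white noise with a compactly supported kernel whose Fourier transform is bounded. All finite-dimensional projections of the solution have densities, for every initial condition, if and only if the pairwise sums of the forced Fourier modes generate $\Z^3$. These densities are then positive. They belong to the Schwartz class for observations at finitely many times and for a large class of space-time averages. No roughness is required of the noise. For space-time white noise, the densities of all space-time averages are in the Schwartz class.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider the renormalised equation
\begin{equation}\label{eq:phi4}
\partial_t u=\Delta u-u^3+\infty\cdot u+\xi,\qquad u(0,\cdot)=u_0,
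\end{equation}
on $\T^3=(\R/\Z)^3$, where $\xi=R*\zeta$ and $\zeta$ is a space-time white noise. We ask for which kernels $R$ the finite-dimensional projections of $u$ have densities, and whether these densities are smooth and positive.

Local solutions of \eqref{eq:phi4} were constructed in \cite{Hai,CC}, and global bounds were proved in \cite{MW,MoW,JP}. Gassiat and Labb\'e \cite{GL} showed that space-time averages of $u$ have densities when the Cameron--Martin space of $\xi$ is dense in $L^2$, and also when $\xi$ is sufficiently rough. Sch\"onbauer \cite{Sch} extended the first of these two results to a large class of singular equations. For white noise, Romito \cite{Rom} obtained densities at a fixed time, and remarked in the two-dimensional case that he expected them to be smooth. The strong Feller property \cite{HM18} and a support theorem \cite{HS} are also known for white noise. To our knowledge, neither smoothness nor positivity of the densities has been proved for \eqref{eq:phi4}, even for white noise.

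Our standing hypothesis, Assumption \ref{as:R}, is that $R$ has compact support and a bounded Fourier transform. We let $\cK\subset\Z^3$ be the set of \emph{forced modes}, that is, of those $k$ for which $\hat R(\cdot,k)$ does not vanish identically. A \emph{test functional} is a real measure $\varphi=\phi_t(x)\,\nu(dt)\,dx$, where $\nu$ is a finite positive measure with compact support in $(0,\infty)$ and $\phi\in L^1(\nu;B^\sigma_{1,1}(\T^3))$ for some $\sigma>1/2$. This includes the test functions of \cite{GL}, and it allows Dirac masses in time. Given linearly independent test functionals $\varphi_1,\dots,\varphi_n$ and $u_0\in\cC^\eta$ with $\eta>-2/3$, set
\[X=(\la u,\varphi_1\ra,\dots,\la u,\varphi_n\ra).\]
Some of our statements concern \emph{tame} families of test functionals (Definition \ref{def:tame}). Every family of the form $\varphi_i=\delta_{t_i}\otimes\phi_i$ is tame. So is every family of step functions in time, and every family $\chi_i(t)\phi_i(x)$ with $\chi_i\ge0$ and with linearly independent $\phi_i$.

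\begin{theorem}\label{th:main}
Under Assumption \ref{as:R} the solution of \eqref{eq:phi4} is global, and the following are equivalent.
\begin{enumerate}
\item[(i)] The set $\cK+\cK$ generates the group $\Z^3$.
\item[(ii)] For every $u_0$ and every linearly independent family $(\varphi_i)$, the vector $X$ has a density.
\item[(iii)] For every $u_0$ and every linearly independent family $(\varphi_i)$, the vector $X$ has a density which is bounded away from zero on compact sets.
\item[(iv)] For every $u_0$ and every linearly independent tame family $(\varphi_i)$, the vector $X$ has a strictly positive density in the Schwartz class.
\end{enumerate}
When they hold, the Schwartz seminorms in {\rm(iv)} are bounded uniformly in $u_0$.
\end{theorem}

Tameness is not needed if the Cameron--Martin space contains all smooth functions locally in time (Assumption \ref{as:ell}).

\begin{theorem}\label{th:white}
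Under Assumptions \ref{as:R} and \ref{as:ell}, and in particular for space-time white noise, $X$ has a strictly positive Schwartz density for every linearly independent family of test functionals. Its Schwartz seminorms are bounded uniformly in $u_0$.
\end{theorem}

Each of the two non-degeneracy hypotheses of \cite{GL} implies (i), see Proposition \ref{pr:sym}, so Theorem \ref{th:main} contains \cite[Theorem 1.1]{GL}. Condition (i) is much weaker. For instance, it holds for a noise that is smooth in time and forces only the modes $|k|\le1$. One natural question is left unanswered: we do not know whether tameness can be dropped from (iv) when Assumption \ref{as:ell} fails. For a family that is not tame, we then prove only (iii).

For non-singular equations driven by finitely many Brownian motions, H\"ormander theorems with smooth densities are available \cite{MP,BM,HM11,GeH}. Like the finite-dimensional theorem of \cite{CHLT} for Gaussian rough paths, they separate Lie brackets by means of the time roughness of the noise. For forces that need not be rough, absolute continuity was derived from controllability in \cite{AKSS}, a method which does not give smoothness. Lattice conditions such as (i) are familiar for non-singular cubic equations, see for instance \cite{LLS}.

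\subsection*{Outline of the proof.}
We use a variant of the exponential transform of Jagannath and Perkowski \cite{JP} to turn \eqref{eq:phi4} into a classically well-posed equation. We then estimate the solution when the noise is shifted by a function of $L^2$ norm $r$. By Gaussian isoperimetry, used as in \cite{CLL}, every such bound of order $\exp(o(r^2))$ gives moments of all orders. For white noise, moments of the linearised flow have been obtained by stopping time arguments \cite{DHYZ}. Here there is no Markov property to rely on.

Existence and positivity come from controllability. We adapt the saturation method of \cite{AS}, in the scaling form of \cite{GHM}, to the singular equation. We conclude by analyticity as in \cite{AKSS}, and by the submersion principle of \cite{BAL}.

For smoothness, let $F=\theta\cdot X$. We differentiate $F$ exactly $m$ times in directions $e^{\alpha\lambda t}g(x)$, where $g$ is a combination of forced modes. However smooth the noise is, these directions are available at a Cameron--Martin cost $e^{O(\lambda)}$. The main analytic estimate says that, already for $\lambda\approx r^{19/10}$, these derivatives are close to those of the ordinary differential equation $\dot y=-y^3+h$. Since $19/10<2$, the cost is affordable. For widely separated values of $\alpha$, the tensor $D^mF$ turns out to be almost diagonal, in as many dimensions as we wish. This forces $|DF|$ to be small only with very small probability. The last step replaces Norris' lemma. Its induction on the order of the derivative is inspired by the work of Herry, Malicet and Poly \cite{HMP} on Wiener chaoses.

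\subsection*{Organisation of the paper.}
Section \ref{sec:noise} discusses the assumptions. Section \ref{sec:setting} introduces the transformed equation and states the basic estimates, which are proved in Section \ref{sec:tech}. Section \ref{sec:der} deals with the derivatives of the solution. Existence and positivity of densities are proved in Section \ref{sec:exist}, and smoothness in Section \ref{sec:smooth}.

\subsection*{Notations.}
We write $e_k(x)=e^{2\pi ik\cdot x}$, $\cB^\alpha_p=B^\alpha_{p,\infty}(\T^3)$, $\cC^\alpha=\cB^\alpha_\infty$, and $\|\cdot\|_p$ for the $L^p$ norm. Littlewood--Paley blocks are denoted by $\Delta_j$. Bony's decomposition is $fg=f\prec g+f\circ g+f\succ g$, and $f\succeq g$ is the sum of the last two terms. Standard facts on Besov spaces are taken from \cite{BCD}.

We fix $0<\kappa\le10^{-3}$ so small that the $\varphi_i$ are test functionals with exponent $\sigma=\frac12+2\kappa$. We write them with a common measure $\nu$ and with densities bounded in $B^\sigma_{1,1}\subset L^{6/5}$. We fix $t_0,T>0$ such that $\nu$ is supported in $[4t_0,T)$, and we assume without loss of generality that $\eta\le-3/5$. For $Z$ in a bounded subset of $\cC^{-1/2-\kappa}$ we have
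\begin{equation}\label{eq:bony}
\|f\prec Z\|_{\cB^{-1/2-\kappa}_p}\lesssim\|f\|_p,\qquad \|f\succeq Z\|_p\lesssim\|f\|_{\cB^\sigma_p}.
\end{equation}

\section{Assumptions on the noise and on the test functionals}\label{sec:noise}

\begin{assumption}\label{as:R}
$R$ is a real, compactly supported distribution on $\R\times\T^3$, and $\hat R$ is bounded on $\R\times\Z^3$.
\end{assumption}

Let $R_k$ be the $k$-th spatial Fourier coefficient of $R$. Its Fourier transform $\hat R(\cdot,k)$ is entire, so it has only isolated zeros when $k\in\cK$. The set $\cK$ is symmetric.

\begin{assumption}\label{as:H}
The set $\cK+\cK$ generates $\Z^3$.
\end{assumption}

\begin{assumption}\label{as:ell}
For all $a<b$, every smooth function on $[a,b]\times\T^3$ is the restriction of $R*f$ for some $f\in L^2(\R\times\T^3)$.
\end{assumption}

Assumption \ref{as:ell} implies $\cK=\Z^3$. It holds whenever $1/|\hat R|$ grows at most polynomially.

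\begin{proposition}\label{pr:sym}
If Assumption \ref{as:H} fails, then $R(t,x+a)=\pm R(t,x)$ for some $a\in\T^3\setminus\{0\}$ and some choice of sign. The periodisation of any kernel covered by \cite[Theorem 1.1]{GL} satisfies Assumptions \ref{as:R} and \ref{as:H}.
\end{proposition}

\begin{proof}
If $\cK+\cK$ lies in a proper subgroup, there is $a\ne0$ such that $e_k(a)e_l(a)=1$ for all $k,l\in\cK$. Hence $e_k(a)$ is constant on $\cK$ and equal to $\pm1$, which is the first claim.

The kernels of \cite{GL} are compactly supported and smooth away from the origin. Their Fourier transforms are bounded, by the proof of \cite[Proposition 2.1]{GL}. The density hypothesis of \cite{GL} forces $\cK=\Z^3$. The roughness hypothesis prevents $\hat R$ from decaying rapidly, so the singular support of the periodised kernel is exactly $\{0\}$. This set is not invariant under a non-zero translation.
\end{proof}

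Under Assumption \ref{as:H} we fix a finite symmetric set $\cK_0\subset\cK$ such that $\cK_0+\cK_0$ generates $\Z^3$. For odd $m$, let $E_m$ be the space of real trigonometric polynomials whose frequencies are sums of $m$ elements of $\cK_0$. By polarisation,
\begin{equation}\label{eq:span}
E_m=\operatorname{span}\{g^m:g\in E_1\},\qquad E_{3m}=\operatorname{span}\{g^3:g\in E_m\}.
\end{equation}
For $k\in\Z^3$ and $k_0\in\cK_0$, the vector $k-k_0$ is a sum of an even number of elements of $\cK_0$. Therefore the spaces $E_1\subset E_3\subset\cdots$ exhaust the real trigonometric polynomials.

The next lemma is the only quantitative information on the noise that Theorem \ref{th:main} requires.

\begin{lemma}\label{le:exp}
Let $\mathsf A\subset[1,\infty)$ be finite. For every large $L$ there is $\lambda\in[L,2L]$ with the following property. For all $\alpha\in\mathsf A$ and $g\in E_1$ there is a real $f\in C_c^\infty(\R\times\T^3)$ such that $\|f\|_2\le e^{C\lambda}\|g\|_\infty$, $R*f=0$ for $t\le2t_0$, and
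\[|R*f(t,x)-e^{\alpha\lambda t}g(x)|\le Ce^{2\alpha\lambda t_0+\lambda t_0}\|g\|_\infty\qquad\text{for }2t_0\le t\le T+1.\]
The constant $C$ does not depend on $L$.
\end{lemma}

\begin{proof}
For $k\in\cK_0$ choose real functions $\chi_k=\chi_{-k}\in C_c^\infty(\R)$ such that $\varrho_k=R_k*\chi_k$ satisfies $\|\varrho_k\|_1=1$ and $\min\operatorname{supp}\varrho_k=0$. Put
\[\tilde\varrho_k(z)=\int_0^\infty e^{-zt}\varrho_k(t)\,dt,\qquad \Pi(z)=\prod_{k\in\cK_0}\prod_{\alpha\in\mathsf A}\tilde\varrho_k(\alpha z).\]
Each factor is bounded by $1$ on $\{\operatorname{Re}z\ge0\}$. By Titchmarsh's convolution theorem, $\Pi$ is the Laplace transform of a function whose support contains $0$.

Suppose that $|\Pi|\le e^{-t_0L}$ on $[L,2L]$ along a sequence $L\to\infty$. Let $H$ be the harmonic measure of $[1,2]$ in $\{\operatorname{Re}z>0\}\setminus[1,2]$. The maximum principle gives $\log|\Pi(z)|\le-t_0LH(z/L)$. By reflection and Hopf's lemma, $H(z)=c\operatorname{Re}z+O(|z|^2)$ near $0$, with $c>0$. Letting $L\to\infty$, we get $|\Pi(z)|\le e^{-ct_0\operatorname{Re}z}$. By the Paley--Wiener theorem, the support then lies in $[ct_0,\infty)$, a contradiction.

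So for large $L$ there is $\lambda\in[L,2L]$ such that $|\tilde\varrho_k(\alpha\lambda)|\ge e^{-\lambda t_0}$ for all $k$ and $\alpha$. Let $b(t)=e^{\alpha\lambda t}\mathbf 1_{[2t_0,T+1]}(t)$. Then $\varrho_k*b$ vanishes for $t\le2t_0$, and on $[2t_0,T+1]$ it differs from $\tilde\varrho_k(\alpha\lambda)e^{\alpha\lambda t}$ by at most $e^{2\alpha\lambda t_0}$. We take $f=\sum_k\hat g(k)\,\tilde\varrho_k(\alpha\lambda)^{-1}(\chi_k*b)\otimes e_k$.
\end{proof}

For a test functional $\varphi=\phi_t(x)\,\nu(dt)\,dx$, set
\[\Lambda_\varphi(\lambda)=\int e^{\lambda t}\|\phi_t\|_{6/5}\,\nu(dt).\]
Tameness says that finitely many Fourier modes account for the size of $\varphi$ near the end of its support.

\begin{definition}\label{def:tame}
The family $(\varphi_i)$ is tame if there is an integer $N$ such that every $\varphi$ in its span satisfies
\[\Lambda_\varphi(\lambda)\le N\max_{|k|\le N}|\la e^{\lambda t}e_k,\varphi\ra|\]
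for all $\lambda\ge N$ outside a union of $N$ intervals of the form $[L,2L]$. These intervals may depend on $\varphi$.
\end{definition}

A family lying in the span of a tame family is tame. The examples of the introduction are therefore covered by the following lemma.

\begin{lemma}
Let $\varphi_i=\nu_i\otimes\phi_i$ with non-zero positive measures $\nu_i$, and let $T_i=\max\operatorname{supp}\nu_i$. If the functions $\phi_i$ sharing any given value of $T_i$ are linearly independent, then $(\varphi_i)$ is tame.
\end{lemma}

\begin{proof}
Let $\varphi=\sum\theta_i\varphi_i$ and $L_i(\lambda)=\int e^{\lambda t}\nu_i(dt)$, and fix $B>1$. We have $(\log L_i)'\to T_i$ as $\lambda\to\infty$. So if $T_i\ne T_j$ and $\theta_i\theta_j\neq0$, the large $\lambda$ for which $|\theta_i|L_i/(|\theta_j|L_j)\in[1/B,B]$ form an interval of length bounded uniformly in $\theta$. Outside these intervals, the largest term $|\theta_i|L_i$ exceeds $B|\theta_j|L_j$ whenever $T_j\neq T_i$. Choose $N$ such that each of the independent families in the statement stays independent after projection on the modes $|k|\le N$. Then
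\[\max_{|k|\le N}|\la e^{\lambda t}e_k,\varphi\ra|\ge(c-C/B)|\theta_i|L_i,\qquad \Lambda_\varphi\le C|\theta_i|L_i.\]
It remains to take $B$ large and to increase $N$.
\end{proof}

\section{The analytic setting}\label{sec:setting}

\subsection{The transformed equation}
Let $\cL=\partial_t-\Delta+1$ and $\xi_\eps=\rho_\eps*\xi$, where $\rho_\eps\ge0$ is a compactly supported space-time mollifier. We define the following stationary fields and constants, all depending on $\eps$:
\begin{gather*}
\Psi=\Psi_1=\cL^{-1}\xi_\eps,\qquad a=\E\Psi^2,\qquad \Psi_2=\Psi^2-a,\qquad\Psi_3=\Psi^3-3a\Psi,\\
I=\cL^{-1}\Psi_2,\qquad Y=\cL^{-1}\Psi_3,\qquad b=\E[I\Psi_2].
\end{gather*}
The regularised equation with a shift $h$ is
\begin{equation}\label{eq:reg}
\cL u_\eps=-u_\eps^3+(3a-9b+\mathfrak m_\eps)u_\eps+\xi_\eps+h,\qquad u_\eps(0)=u_0.
\end{equation}
Here $\mathfrak m_\eps$ is any convergent family of constants. It absorbs the mass in $\cL$ and the finite differences between renormalisation conventions. The solution of \eqref{eq:phi4} is the limit of $u_\eps$ for $h=0$.

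We call \emph{data} a tuple $\bZ=(I,\bar u,Z_0,Z_1,Z_2)$ in the space
\[\big(C([0,T];\cC^{1-\kappa})\cap C^{2/5}([0,T];L^\infty)\big)\times C([0,T];\cC^{-1/2-\kappa})^4,\]
whose norm is written $\|\bZ\|$. We set $J=e^{-3I}$ and $\cA=\partial_t-\Delta+6\nabla I\cdot\nabla$. The following is a version, for our noises, of the transform of \cite{JP}; see also \cite{BDFT}.

\begin{proposition}\label{pr:data}
There are smooth random data $\bZ_\eps$, independent of $u_0$ and $h$, which converge in probability as $\eps\to0$, and such that $\bar u+Jv$ solves the equation in \eqref{eq:reg} if and only if
\begin{equation}\label{eq:v}
\cA v=-J^2v^3+Z_2v^2+Z_1v+Z_0+J^{-1}h.
\end{equation}
\end{proposition}

\subsection{Solution theory}
From now on, constants depend on the data only through a bound $M$ on $\|\bZ\|$. Let $P_{s,t}$ be the propagator of $\cA$.

\begin{lemma}\label{le:prop}
Let $1\le p\le q\le\infty$ and $\alpha,\beta\in[-\frac34,\frac{15}8]$, and assume that $\gamma=\frac12(\beta-\alpha+\frac3p-\frac3q)\ge0$. Then
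\[\|P_{s,t}f\|_{\cB^\beta_q}\lesssim(t-s)^{-\gamma}\|f\|_{\cB^\alpha_p}.\]
If $\beta=0$ and $\gamma>0$, one may replace $\cB^0_q$ by $L^q$. Moreover $\|P_{s,t}f\|_p\lesssim\|f\|_p$ and $\|P_{s,t}f-f\|_\infty\lesssim(t-s)^{2/5}\|f\|_{\cC^{1-\kappa}}$.
\end{lemma}

\begin{lemma}\label{le:local}
Let $\mathbb B$ be $\cC^\eta$ or $C(\T^3)$. Let $v(s)\in\mathbb B$ and $h\in L^2([0,T];C(\T^3))$ be complex valued. Then \eqref{eq:v} has a unique mild solution on $[s,(s+\tau)\wedge T]$, where $\tau>0$ depends only on bounds for the norms of $v(s)$, $h$ and $\bZ$. It is holomorphic in $(v(s),h)$ and locally Lipschitz in $(v(s),h,\bZ)$, with values in $L^\infty_t\mathbb B$ and, away from $t=s$, in $C_t\cC^\sigma$. If $h=0$, then $\|v(t)-v(s)\|_\infty\to0$ as $t\downarrow s$, uniformly in $s$ and in $v(s)$ belonging to a compact subset of $C(\T^3)$.
\end{lemma}

The point of the next bound is its dependence on the shift.

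\begin{proposition}\label{pr:apriori}
Let $\bZ$ and $h$ be smooth and real, with $\|h\|_{L^2([0,T]\times\T^3)}\le Mr$ and $r\ge1$. For $t\in[t_0,T]$, and as long as it exists, a real solution of \eqref{eq:v} started at time $0$ satisfies
\[\|v(t)\|_4\lesssim r^{1/2},\qquad\|v(t)\|_{\cB^{1-\kappa}_2}\lesssim r,\qquad\|v(t)\|_{\cB^\sigma_{5/2}}\lesssim r^{3/4+2\kappa}.\]
Here $t_0>0$ may be arbitrary, and the constants do not depend on $v(0)$.
\end{proposition}

By Lemma \ref{le:local}, these bounds extend to limits of smooth data and to real $h\in L^2([0,T];C(\T^3))$. Since $\cB^{1-\kappa}_2\subset\cC^{-1/2-\kappa}\subset\cC^\eta$, real solutions are global. In particular $u_\eps$ converges in probability in $C((0,T];\cC^{-1/2-\kappa})$ for every $T$. This is the first assertion of Theorem \ref{th:main}, which could also be deduced from the pathwise bounds of \cite{MW}.

\section{Derivatives with respect to the noise}\label{sec:der}

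In this section $\bZ$, $h$ and $v$ are as in Proposition \ref{pr:apriori}, and $r$ is large. All estimates, including the terms $o(1)$ as $r\to\infty$, are uniform in $\bZ$, $h$ and $v(0)$. The linearisation of \eqref{eq:v} is the operator $\cA+Q$, where
\[Q=3J^2v^2-2Z_2v-Z_1.\]

\subsection{The tangent equation}
For functions on $[t_0,T]\times\T^3$, set
\[G_\lambda f(t)=\int_{t_0}^te^{-\lambda(t-s)}P_{s,t}f(s)\,ds,\qquad
\tn{y}=\sup_{t_0\le t\le T}\big(\|y(t)\|_\infty+r^{-1/4}\|y(t)\|_{\cB^\sigma_7}\big).\]
We have $\tn{yy'}\lesssim\tn y\,\tn{y'}$ and $\tn{J^{\pm1}}\lesssim1$. Lemma \ref{le:prop} gives $\tn{\lambda G_\lambda y}\lesssim\tn y$.

\begin{lemma}\label{le:lin}
Let $r^{19/10}\le\lambda\le r^2$. For $j=1,2$,
\begin{equation}\label{eq:small}
\lambda^{1/2}\tn{G_\lambda(Z_jy)}+\tn{G_\lambda(Z_2vy)}\lesssim r^{-1/200}\tn y.
\end{equation}
Moreover, let $f,k$ be bounded, and let $y$ solve $(\cA+Q+\lambda)y=f+\lambda^{1/2}vk$ with $y(t_0)=0$. Then, with $A=\tn{G_\lambda f}+\|k\|_\infty$,
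\begin{equation}\label{eq:lin}
\tn y\lesssim A,\qquad\sup_t\|y-G_\lambda f\|_2\lesssim r^{-1/200}A.
\end{equation}
\end{lemma}

\begin{proof}
Let $p\le7$ and $-\frac34\le\alpha\le0$ satisfy $\frac3p-\alpha\le\frac95$. In Lemma \ref{le:prop}, the exponent $\gamma$ for the target $\cB^\sigma_7$ exceeds the one for $L^\infty$ by $\frac1{28}+\kappa$. Both are less than $1$. Since $r^{-1/4}\le\lambda^{-1/8}$, we obtain
\begin{equation}\label{eq:G}
\tn{G_\lambda f}\lesssim\lambda^{-1+\frac12(\frac3p-\alpha)}\sup_t\|f\|_{\cB^\alpha_p},\qquad \tn{G_0f}\lesssim\sup_t\|f\|_{\cB^\alpha_p}.
\end{equation}
Using $\cC^\sigma\subset\cB^\sigma_7$, we also have $\tn{G_\lambda f}\lesssim r^{-1/4}\lambda^{-1/2+2\kappa}\sup_t\|f\|_{\cC^{-1/2-\kappa}}$.

As $\frac14+\frac17\le\frac25$, Proposition \ref{pr:apriori} gives
\[\|vy\|_4\lesssim r^{1/2}\tn y,\qquad
\|vy\|_{\cB^\sigma_{5/2}}\lesssim\|v\|_{\cB^\sigma_{5/2}}\|y\|_\infty+\|v\|_4\|y\|_{\cB^\sigma_7}\lesssim r^{3/4+2\kappa}\tn y.\]
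We apply \eqref{eq:bony} to $y\prec Z_j$, $y\succeq Z_j$, $(vy)\prec Z_2$ and $(vy)\succeq Z_2$, with $p=\infty$, $7$, $4$ and $\frac52$ respectively. The left-hand side of \eqref{eq:small} is then at most a constant times
\[\big(r^{-1/4}\lambda^{2\kappa}+r^{1/4}\lambda^{-2/7}+r^{1/2}\lambda^{-3/8+\kappa}+r^{3/4+2\kappa}\lambda^{-2/5}\big)\tn y.\]
This proves \eqref{eq:small}.

The term $3J^2v^2$ is not a small perturbation, and we use its sign. Write $y=y_1+y_2$, where $y_1=G_\lambda(f+2Z_2vy+Z_1y)$, and put $A'=\|y_1\|_\infty+\|k\|_\infty$. Then
\[(\cA+\lambda+3J^2v^2)y_2=-3J^2v^2y_1+\lambda^{1/2}vk.\]
The right-hand side is bounded in absolute value by $CA'(\lambda+3J^2v^2)$. The maximum principle therefore gives $\|y_2\|_\infty\lesssim A'$.

Next, $y_2=y_3+y_4$ with $y_3=-3G_\lambda(J^2v^2y)$ and $y_4=\lambda^{1/2}G_\lambda(vk)$. Since $\|v\|_4\lesssim r^{1/2}$, Lemma \ref{le:prop} gives
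\[\|y_3\|_{\cB^{7\sigma/2}_2}\lesssim\lambda^{-1+7\sigma/4}rA',\qquad
\|y_4\|_{\cB^{7\sigma/4}_4}\lesssim\lambda^{-1/2+7\sigma/8}r^{1/2}A',\qquad
\|y_2\|_2\lesssim(r/\lambda)^{1/2}A'.\]
At each point, $|\Delta_jy_2|$ is bounded both by $CA'$ and by $2\max(|\Delta_jy_3|,|\Delta_jy_4|)$. Hence $|\Delta_jy_2|^7\lesssim A'^5|\Delta_jy_3|^2+A'^3|\Delta_jy_4|^4$, and
\[\|y_2\|_{\cB^\sigma_7}^7\lesssim r^2\lambda^{-1/4+7\kappa}A'^7\le r^{7/4}A'^7.\]
So $\tn{y_2}\lesssim A'$. With \eqref{eq:small}, this gives $\tn y\lesssim A+r^{-1/200}\tn y$. The norm $\tn y$ is finite because the coefficients are smooth, so the last term can be absorbed. The second bound in \eqref{eq:lin} follows from \eqref{eq:small} and the bound on $\|y_2\|_2$.
\end{proof}

\subsection{Derivatives of higher order}
Let $h_1,\dots,h_m\in L^\infty([0,T];C(\T^3))$ vanish for $t\le t_0$. For a non-empty $S\subset\{1,\dots,m\}$, let $v_S$ be the derivative $\prod_{i\in S}\partial_{x_i}$, at $x=0$, of the solution with shift $h+\sum x_ih_i$. Then $v_S(t_0)=0$ and $(\cA+Q)v_{\{i\}}=J^{-1}h_i$. For $|S|\ge2$,
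\begin{equation}\label{eq:vS}
(\cA+Q)v_S=(Z_2-3J^2v)\sum v_{S_1}v_{S_2}-J^2\sum v_{S_1}v_{S_2}v_{S_3},
\end{equation}
where the sums run over the ordered partitions of $S$ into two or three non-empty sets.

Given $\alpha_1,\dots,\alpha_m>0$, write $\alpha_S=\sum_{i\in S}\alpha_i$, and similarly for other sequences. Define
\begin{equation}\label{eq:c}
c_{\{i\}}=1,\qquad c_S=-\frac1{\alpha_S}\sum c_{S_1}c_{S_2}c_{S_3}\quad(|S|\ge2),\qquad c(\alpha_1,\dots,\alpha_m)=c_{\{1,\dots,m\}}.
\end{equation}

\begin{proposition}\label{pr:der}
{\rm(a)} Let $h_i=e^{\mu_it}g_i$, with $\mu_i\ge r^{19/10}$ and $\sum\mu_i\le r^2$. Then
\[\|v_S(t)\|_\infty\lesssim e^{\mu_St}\prod_{i\in S}\|g_i\|_{L^\infty([0,T]\times\T^3)}.\]
{\rm(b)} Fix $\alpha_i\ge1$ and a smooth function $g$ on $\T^3$. Let $r^{19/10}\le\lambda\le2r^{19/10}$ and $h_i=\lambda^{3/2}\alpha_ie^{\alpha_i\lambda t}g\,\mathbf 1_{t\ge2t_0}$. Then, in $L^6(\T^3)$ and uniformly in $t\in[4t_0,T]$,
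\[Jv_S=\lambda^{1/2}e^{\alpha_S\lambda t}\big(c_S\,g^{|S|}+o(1)\big).\]
\end{proposition}

\begin{proof}
(a) Put $y_S=e^{-\mu_St}v_S$. It solves the equation for $v_S$ with $Q+\mu_S$ in place of $Q$ and $g_i$ in place of $h_i$. We show by induction that $\tn{y_S}\lesssim\prod_{i\in S}\|g_i\|_\infty$. For $|S|=1$ this follows from \eqref{eq:lin} and \eqref{eq:G}. For $|S|\ge2$ we apply \eqref{eq:lin}, taking the term of \eqref{eq:vS} that contains $v$ as $\mu_S^{1/2}vk$. The term with $Z_2$ is controlled by \eqref{eq:small}, and the cubic term by the bound $\tn{\mu G_\mu y}\lesssim\tn y$.

(b) Now put $y_S=\lambda^{-1/2}e^{-\alpha_S\lambda t}v_S$. Then
\[(\cA+Q+\alpha_S\lambda)y_S=\lambda f_S+\lambda^{1/2}(Z_2-3J^2v)\sum y_{S_1}y_{S_2},\]
where $f_{\{i\}}=\alpha_iJ^{-1}g\mathbf 1_{t\ge2t_0}$ and $f_S=-J^2\sum y_{S_1}y_{S_2}y_{S_3}$ for $|S|\ge2$. The same induction gives
\[\tn{y_S}\lesssim1,\qquad\sup_t\|y_S-\lambda G_{\alpha_S\lambda}f_S\|_2\lesssim r^{-1/200}.\]
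We claim that $y_S=c_SJ^{-1}g^{|S|}+o(1)$ in $L^2$, uniformly on $[t',T]$ for each $t'>2t_0$. If this holds for the proper subsets of $S$, then $f_S=\alpha_Sc_SJ^{-1}g^{|S|}+o(1)$ in the same sense, by \eqref{eq:c}. The kernel $\lambda e^{-\alpha_S\lambda(t-s)}$ has mass $1/\alpha_S$ on $\{s<t\}$ and concentrates at $s=t$. The claim thus follows from the last two bounds of Lemma \ref{le:prop} and the H\"older continuity of $J$. Interpolation with the $L^\infty$ bound gives the convergence in $L^6$.
\end{proof}

After a suitable normalisation, $c$ is small unless all its arguments are comparable.

\begin{lemma}\label{le:c}
Let $m$ be odd and $\bar c(\alpha_1,\dots,\alpha_m)=c(\alpha_1,\dots,\alpha_m)\prod_i\alpha_i^{(m-1)/(2m)}$. Then $\bar c(\alpha,\dots,\alpha)$ is a non-zero constant, and
\[|\bar c(\alpha_1,\dots,\alpha_m)|\le C_m\big(\min_i\alpha_i/\max_i\alpha_i\big)^{1/(2m)}.\]
\end{lemma}

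\begin{proof}
By induction, $c_S=0$ if $|S|$ is even. If $|S|$ is odd, then $c_S$ is non-zero, has sign $(-1)^{(|S|-1)/2}$, and is homogeneous of degree $-(|S|-1)/2$. This gives the first claim. Another induction shows that
\[|c_S|\lesssim\min_{i\in S}\alpha_i^{1/2}\prod_{i\in S}\alpha_i^{-1/2}.\]
Indeed, among the minima of $\alpha_i$ over $S_1$, $S_2$ and $S_3$, one is the minimum over $S$, and the other two are at most $\alpha_S$. Hence $|\bar c|\lesssim\prod_i(\min_j\alpha_j/\alpha_i)^{1/(2m)}$.
\end{proof}

\section{Existence and positivity of densities}\label{sec:exist}

\subsection{Controllability}
Let $(f_j)$ be an orthonormal basis of $L^2(\R\times\T^3)$ formed by products of Hermite functions with sines and cosines. Fix $u_0$, and fix data $\bZ$ which are a limit of smooth data. Let $\cX(h)=(\la\bar u+Jv,\varphi_i\ra)_{i\le n}$, where $v$ solves \eqref{eq:v} with $\bar u(0)+J(0)v(0)=u_0$.

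\begin{proposition}\label{pr:control}
Let Assumptions \ref{as:R} and \ref{as:H} hold, and let $x_*\in\R^n$. For all large $N$, the real analytic map $y\mapsto\cX(\sum_{j\le N}y_jR*f_j)$ takes the value $x_*$ at a point of $\R^N$ where its differential is onto.
\end{proposition}

\begin{proof}
We first allow more general controls. Call $s\in(0,T)$ \emph{regular} if $\nu([s,s+\tau])=O(\tau)$ as $\tau\to0$. Lebesgue almost every time is regular. A \emph{kick} $g\in C(\T^3)$ at time $s$ is the jump $v(s)=v(s-)+J(s)^{-1}g$. A \emph{control} consists of a shift $h$ and of finitely many kicks at distinct regular times. For fixed times, Lemma \ref{le:local} shows that $\cX$ is defined and holomorphic on an open set of complex controls. This set contains all the real controls.

Consider a family of controls with fixed kick times, holomorphic in $z$ near the closed unit ball of $\C^n$, and real for real $z$. Call it \emph{good} if
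\[\sup_{|z|\le1}|\cX(z)-x_*-z|<1/10.\]
For a good family, Cauchy's estimate gives $\|D\cX-\mathrm{Id}\|\le1/5$ on $\{|z|\le1/2\}$. By the contraction principle, there is then a real $z$ with $\cX(z)=x_*$ and $D\cX(z)$ invertible. So it is enough to find a good family without kicks, whose shifts lie in the span of finitely many $R*f_j$. All the limits below are uniform in $|z|\le1$.

\emph{Step 1: arbitrary kicks.} The measures $J\varphi_i$ are linearly independent, so there are smooth $\psi_j$ with $\la J\psi_j,\varphi_i\ra=\delta_{ij}$. Put $V_z=\sum_j(x_{*,j}+z_j-\la\bar u,\varphi_j\ra)\psi_j$. Take $h=0$, and take regular times $s_1<s_2<\cdots$, with $s_1<t_0$, which form a fine partition of $[s_1,T]$. At time $s_l$, use the kick that resets $v$ to $V_z(s_l)$. By Lemma \ref{le:local}, $v-V_z\to0$ uniformly on $[t_0,T]\times\T^3$ as the mesh tends to $0$. This gives a good family. It stays good if each kick is replaced by a Fej\'er mean of high order. The kicks then lie in the complexification of $E_{3^l}$ for some $l$.

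\emph{Step 2: three replacements.} Consider a kick at time $s$ in a good family whose shift vanishes just after $s$. Let $\tau\to0$ through values for which $s+\tau$ is regular. We claim that the family stays good, for small $\tau$, under each of the following operations.
\begin{enumerate}
\item[(A)] A kick $g+g'$ is replaced by $g$ at time $s$ and $g'$ at time $s+\tau$.
\item[(B)] A kick $g$ is replaced by the shift $\tau^{-1}\mathbf 1_{[s,s+\tau]}\,g$.
\item[(C)] A kick $-g^3$ is replaced by $\tau^{-1/3}g$ at time $s$ and $-\tau^{-1/3}g$ at time $s+\tau$.
\end{enumerate}
Here $g,g'$ are holomorphic in $z$, real for real $z$, and take values in a finite-dimensional space of trigonometric polynomials.

It suffices to show that the new solution is $O(\tau^{-1/3})$ on $[s,s+\tau)$, and differs from the old one by $o(1)$ in $C(\T^3)$ at time $s+\tau$. Indeed, the interval $[s,s+\tau)$ then contributes $O(\tau^{2/3})$ to $\cX$, and Lemma \ref{le:local} controls all later times. Note that $v_0=v(s-)$ ranges over a compact subset of $C(\T^3)$. In cases (A) and (B), the linear evolution of $v_0$ and of the control is bounded in the norm
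\[\sup_{s<t<s+\tau}\big(\|\cdot\|_\infty+(t-s)^{\sigma/2}\|\cdot\|_{\cC^\sigma}\big).\]
The other terms in the mild equation, and their Lipschitz constants, are $O(\tau^{1/2-2\kappa})$ on bounded sets for this norm. The claim follows from the continuity of $J$ and $P_{s,t}$.

In case (C), put $f=J(s)^{-1}g$ and $v=\tau^{-1/3}P_{s,t}f+\tilde v$. The mild equation becomes
\[\tilde v(t)=P_{s,t}v_0-\frac1\tau\int_s^tP_{t',t}\big[J(t')^2(P_{s,t'}f)^3\big]\,dt'+\mathcal R(\tilde v)(t).\]
The first two terms are bounded in the same norm. For $\tilde v$ in a bounded set, the remaining cubic terms are $O(\tau^{-2/3})$ in $L^\infty$, and
\[\|v(t)^2\|_{\cC^\sigma}+\|v(t)\|_{\cC^\sigma}\lesssim\tau^{-2/3}+\tau^{-1/3}(t-s)^{-\sigma/2}.\]
By \eqref{eq:bony} and Lemma \ref{le:prop}, $\mathcal R$ and its Lipschitz constant are therefore $O(\tau^{1/12-\kappa})$. So $\tilde v$ exists, is bounded, and satisfies $\tilde v(s+\tau)=v_0-J(s)^{-1}g^3+o(1)$. After the second kick, $v$ differs from $\tilde v(s+\tau)$ by
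\[\tau^{-1/3}\big(P_{s,s+\tau}f-J(s+\tau)^{-1}g\big)=O(\tau^{2/5-1/3}).\]
This proves the claim.

\emph{Step 3: descent to the forced modes.} We use \eqref{eq:span} and the identity $6c=(c+1)^3+(c-1)^3-2c^3$. They show that a kick in the complexification of $E_{3m}$ is a finite sum of terms $-g(z)^3$, where $g$ is as in Step 2 and takes values in the complexification of $E_m$. Using (A) and (C) finitely many times, we reach a good family whose kicks lie in the complexification of $E_1$. By (B), we then get a good family without kicks, of the form $h=\sum_ic_i(z)h_i$, with finitely many $h_i\in L^2([0,T];E_1)$. For $k\in\cK_0$, the function $\hat R(\cdot,k)$ is non-zero almost everywhere. Hence each $h_i$ is a limit in $L^2([0,T];E_1)$ of finite combinations of the $R*f_j$. Replacing $h_i$ by such a combination ends the proof.
\end{proof}

\subsection{The law of $X$}

\begin{proof}[Proof of Theorem \ref{Th:dummy}]\renewcommand{\qedsymbol}{}\end{proof}
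\vspace{-2\baselineskip}

\begin{proof}[Proof that {\rm(i)} implies {\rm(iii)}]
Choose $\eps_l\to0$ such that $\bZ_{\eps_l}(\zeta)$ converges for almost every $\zeta$. Define $X(\zeta)$ as the limit along this sequence, wherever it exists. If $\bZ_{\eps_l}(\zeta)$ converges, then Proposition \ref{pr:data} and Lemma \ref{le:local} give
\[X\Big(\zeta+\sum_{j\le N}y_jf_j\Big)=\cX\Big(\sum_{j\le N}y_jR*f_j\Big)\qquad\text{for all }y\in\R^N.\]
Let $\pi_N$ be the conditional law of $X$ given $(\la\zeta,f_j\ra)_{j>N}$. It is the image of a non-degenerate Gaussian measure under this map.

Fix $x_*\in\R^n$. By Proposition \ref{pr:control} and analyticity, almost surely and for all large $N$, the map is a submersion Lebesgue almost everywhere. So $\pi_N$ is absolutely continuous. For a Lebesgue null Borel set $B$, dominated convergence gives $\P(X\in B)=\lim_N\E\,\pi_N(B)=0$.

The map is also a submersion at some preimage of $x_*$. So almost surely there are integers $N,l$ such that $\pi_N\ge l^{-1}\mathrm{Leb}$ on the ball $B(x_*,1/l)$. For some deterministic pair $(N,l)$, this event has positive probability. The density of $X$ is therefore bounded below near $x_*$, and (iii) follows by compactness.
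\end{proof}

Clearly (iii) implies (ii).

\begin{proof}[Proof that each of {\rm(ii)} and {\rm(iv)} implies {\rm(i)}]
Suppose that (i) fails, and take $u_0=0$. By Proposition \ref{pr:sym}, and since the nonlinearity is odd, $u(t,x+a)=\varsigma u(t,x)$ for some $a\ne0$ and $\varsigma\in\{\pm1\}$. Choose $k$ with $e_k(a)\ne\varsigma$. Then $\la u(t),\cos(2\pi k\cdot x)\ra=0$ for all $t$, so both (ii) and (iv) fail.
\end{proof}

\section{Smoothness of densities}\label{sec:smooth}

\subsection{A sublevel set estimate}
Let $\gamma_d$ be the standard Gaussian measure on $\R^d$. Multilinear forms are measured in the operator norm.

\begin{lemma}\label{le:sub}
For all integers $m,q\ge1$ there are $d_0$ and $C$ with the following property. Let $f\in C^{m+1}(\R^d)$, let $S\subset\R^d$ be a Borel set, let $K\ge1$, and let $W_1,\dots,W_{m-1}$ be subspaces of dimension at least $d_0$. Assume that $|D^jf|\le K$ within distance $1$ of $S$, for $1\le j\le m+1$. Assume also that
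\[|D^mf(x)[w_1,\dots,w_{m-1},\cdot]|\ge1/K\]
for all $x\in S$ and all unit vectors $w_i\in W_i$. Then, for all $\delta>0$,
\[\gamma_d(S\cap\{|\nabla f|\le\delta\})\le CK^C\delta^q.\]
\end{lemma}

\begin{proof}
We argue by induction on $m$. For $m=1$ the set is empty unless $K\delta\ge1$. Let $m\ge2$. We may assume $\delta\le1$. Put $\tau=\delta^{1/4}$, and choose a subspace $W\subset W_1$ of dimension $2q$. Let $S'$ be the part of $S\cap\{|\nabla f|\le\delta\}$ where $|D^2f\,w|\ge\tau$ for all unit $w\in W$, and let $S''$ be the rest.

Let $x,x'\in S'$ satisfy $x-x'\in W$ and $|x-x'|\le\tau/K$. Taylor's formula gives
\[2\delta\ge|\nabla f(x)-\nabla f(x')|\ge\tau|x-x'|/2.\]
Tile each translate of $W$ by cubes of diameter $\tau/K$. Each cube meets $S'$ in a set of diameter at most $4\delta/\tau$. The sum over the cubes of the volume times the maximum of the Gaussian density on $W$ is bounded in terms of $q$. By Fubini's theorem,
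\[\gamma_d(S')\le C(K\delta/\tau^2)^{2q}=CK^{2q}\delta^q.\]

Take a $(\tau/K)$-net of the unit sphere of $W$ with at most $(3K/\tau)^{2q}$ points. At each point of $S''$ we have $|\nabla\partial_wf|\le2\tau$ for some $w$ in the net. We apply the induction hypothesis to $\partial_wf$, with $m-1$ and $6q$ in place of $m$ and $q$. This gives
\[\gamma_d(S'')\le(3K/\tau)^{2q}\,CK^C(2\tau)^{6q}\le C'K^{C'}\delta^q.\qedhere\]
\end{proof}

\subsection{Decay of the characteristic function}
Let $\theta\in\R^n$ be a unit vector, $\varphi=\sum\theta_i\varphi_i$ and $F(\zeta)=\la u_\eps,\varphi\ra$, with $h=0$ in \eqref{eq:reg}. From now on, $K$ denotes a quantity of the form $\exp(Cr^{19/10})$. The constant $C$ may change from line to line, but does not depend on $r$, $\theta$, $u_0$ or $\eps$.

By Proposition \ref{pr:data}, there is $M\ge\|\hat R\|_\infty$ such that, for each small $\eps$, the event $\{\|\bZ_\eps\|\le M\}$ contains a compact set $\Omega_0$ of probability at least $1/2$. Let
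\[\Omega_r=\Omega_0+\{f\in L^2(\R\times\T^3):\|f\|_2\le r\}.\]
Borell's inequality \cite{Bor} gives
\begin{equation}\label{eq:borell}
\P(\Omega_r^c)\le e^{-r^2/2}.
\end{equation}
At a point $\zeta_0+f$ of $\Omega_r$, we represent $u_\eps$ by \eqref{eq:v}, with the data $\bZ_\eps(\zeta_0)$ and the shift $h=\rho_\eps*R*f$. All the results of Section \ref{sec:der} then apply. We write $D^mF[h_1,\dots,h_m]=\la Jv_{\{1,\dots,m\}},\varphi\ra$. Proposition \ref{pr:apriori} gives $|F|\lesssim r$ on $\Omega_r$. Hence $X$ has moments of all orders, uniformly in $u_0$.

Call a deterministic family $f_1,\dots,f_d\in L^2(\R\times\T^3)$ \emph{admissible} if $d\le K$, if $\sum\|f_j\|_2^2\le1$, and if on $[-1,T+1]\times\T^3$ each $R*f_j$ is continuous, bounded by $1$, and zero for $t\le2t_0$. We then write $\partial_j$ for the derivative in $\zeta$ in the direction $f_j$, and $\nabla=(\partial_1,\dots,\partial_d)$. Thus
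\[\partial_{j_1}\cdots\partial_{j_m}F=D^mF[\rho_\eps*R*f_{j_1},\dots,\rho_\eps*R*f_{j_m}].\]
Proposition \ref{pr:der}(a) shows that, for every $r'\ge1$,
\begin{equation}\label{eq:crude}
|\partial_{j_1}\cdots\partial_{j_m}F|\le\exp(C_mr'^{19/10})\qquad\text{on }\Omega_{r'}.
\end{equation}
By \eqref{eq:borell}, each of these derivatives has moments of all orders, bounded uniformly in all the parameters. The same proposition shows that, for a fixed family and a fixed $r$, omitting $\rho_\eps$ from the directions causes an error on $\Omega_r$ which tends to $0$ uniformly as $\eps\to0$.

Since $\sum f_j\otimes f_j\le\mathrm{Id}$, we can realise the white noise as
\begin{equation}\label{eq:split}
\zeta=\zeta'+\sum_{j\le d}x_jf_j,
\end{equation}
where $x$ has law $\gamma_d$ and is independent of the Gaussian field $\zeta'$.

\begin{proposition}\label{pr:ball}
Let Assumption \ref{as:R} hold. Suppose either that Assumption \ref{as:H} holds and $(\varphi_i)$ is tame, or that Assumption \ref{as:ell} holds. Fix an integer $q\ge1$. For all large $r$ and all $\theta$ there is an admissible family such that, for all small $\eps$, all $u_0$ and all $\delta>0$,
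\[\P(\Omega_r\cap\{|\nabla F|\le\delta\})\le K\delta^q.\]
\end{proposition}

We first explain how the theorems follow.

\begin{proof}[End of the proofs of Theorems \ref{th:main} and \ref{th:white}]
Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Let $\delta\le1$ and $\omega>0$. In $\E[e^{i\omega F}\chi(|\nabla F|/\delta)]$ we integrate by parts $q$ times in the variable $x$ of \eqref{eq:split}, using
\[e^{i\omega F}=\frac{\nabla F\cdot\nabla e^{i\omega F}}{i\omega|\nabla F|^2}.\]
This produces at most $(2d)^{C_q}$ terms. Each is bounded by $C_q(\omega\delta^2)^{-q}$ times a product of boundedly many coordinates of $x$ and partial derivatives of $F$. Hence
\[|\E e^{i\omega F}|\le\P(|\nabla F|\le2\delta)+K(\omega\delta^2)^{-q}\le e^{-r^2/2}+K\delta^q+K(\omega\delta^2)^{-q}.\]
Take $\delta=\omega^{-1/4}$ and $r^2=2q\log\omega$, so that $K=\omega^{o(1)}$ as $\omega\to\infty$. Letting $\eps\to0$, we get $|\E e^{i\omega\theta\cdot X}|\le C_q\omega^{-q/5}$, uniformly in $\theta$ and $u_0$.

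So the characteristic function of $X$ decays rapidly. All its derivatives are bounded, because $X$ has all moments. By interpolation on unit balls, the derivatives also decay rapidly. The density of $X$ is therefore a Schwartz function, with seminorms bounded uniformly in $u_0$. It is strictly positive by (iii).
\end{proof}

\subsection{Non-degeneracy}

\begin{proof}[Proof of Proposition \ref{pr:ball} for tame families]
\emph{Step 1: the directions.} Write $\Lambda=\Lambda_\varphi$, and let $N$ be as in Definition \ref{def:tame}. Choose an odd $m\ge3$ such that $E_m$ contains all real trigonometric polynomials with frequencies $|k|\le N$. Choose a finite set $\mathcal G\subset E_1$ whose $m$-th powers span $E_m$. There is $c_0>0$, independent of $\theta$, such that
\[\max_{g\in\mathcal G}|\la e^{\mu t}g^m,\varphi\ra|\ge c_0\Lambda(\mu)\]
for all $\mu\ge N$ outside $N$ intervals of the form $[L,2L]$.

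Let $d_0$ be given by Lemma \ref{le:sub}, and set $d=d_0^{m-1}$. Let
\[\mathsf A=\{\Gamma,\Gamma^2,\dots,\Gamma^{N+d|\mathcal G|}\},\]
where $\Gamma>2$ is fixed in Step 2. Take $\lambda$ from Lemma \ref{le:exp} with $L=r^{19/10}$. At most $N$ of the numbers $m\alpha\lambda$, $\alpha\in\mathsf A$, lie in the exceptional intervals. Hence there are $g\in\mathcal G$ and distinct $\alpha_1,\dots,\alpha_d\in\mathsf A$ such that
\begin{equation}\label{eq:lower}
|\la e^{m\alpha_j\lambda t}g^m,\varphi\ra|\ge c_0\Lambda(m\alpha_j\lambda),\qquad j\le d.
\end{equation}
Let $f_j^\circ$ be the function that Lemma \ref{le:exp} associates with $\alpha_j$ and $g$. Put
\[n_j=\alpha_j^{(m-1)/(2m)}\big(\lambda^{1/2}\Lambda(m\alpha_j\lambda)\big)^{-1/m},\qquad\tilde f_j=n_j\lambda^{3/2}\alpha_jf_j^\circ.\]
By linear independence, $\Lambda(m\alpha_j\lambda)\ge\Lambda(0)\gtrsim1$ uniformly in $\theta$. So the family $f_j=\tilde f_j/K$ is admissible for a suitable $K$.

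\emph{Step 2: the tensor.} On $\Omega_r$, consider
\[B_{j_1\dots j_m}=D^mF[R*\tilde f_{j_1},\dots,R*\tilde f_{j_m}].\]
On $[0,T]$, Lemma \ref{le:exp} gives
\[R*f_j^\circ=e^{\alpha_j\lambda t}g\,\mathbf 1_{t\ge2t_0}+e^{\alpha_j\lambda t/2}g_j,\qquad\|g_j\|_\infty\lesssim e^{(\alpha_j+1)\lambda t_0},\]
where $g_j=0$ for $t<2t_0$. For $t\ge4t_0$ we have $e^{\alpha_j\lambda t/2}\|g_j\|_\infty\lesssim e^{-\lambda t_0}e^{\alpha_j\lambda t}$, since $\alpha_j>2$. We expand $B$ by multilinearity. Proposition \ref{pr:der}(a) bounds the terms containing some $g_j$, and Proposition \ref{pr:der}(b) evaluates the remaining one. With $\mu=\lambda\sum_i\alpha_{j_i}$, this gives
\[B_{j_1\dots j_m}=\lambda^{1/2}\prod_in_{j_i}\,\Big(c(\alpha_{j_1},\dots,\alpha_{j_m})\la e^{\mu t}g^m,\varphi\ra+o(1)\Lambda(\mu)\Big).\]
By H\"older's inequality, $\Lambda(\mu)\le\prod_i\Lambda(m\alpha_{j_i}\lambda)^{1/m}$, with equality when all the indices agree. Lemma \ref{le:c} and \eqref{eq:lower} therefore give
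\[|B_{j\dots j}|\ge2c_1-o(1),\qquad|B_{j_1\dots j_m}|\le C\Gamma^{-1/(2m)}+o(1)\quad\text{off the diagonal},\]
where $c_1>0$ and $C$ do not depend on $\Gamma$. We fix $\Gamma$ large and then take $r$ large. The diagonal entries are then at least $c_1$ in absolute value, and the others are at most $\frac12c_1d^{-(m-1)}$.

\emph{Step 3: the subspaces.} Identify $\{1,\dots,d\}$ with $\{1,\dots,d_0\}^{m-1}$. Let $W_i\subset\R^d$ consist of the vectors whose entries depend only on the $i$-th digit of the index. It has dimension $d_0$. Given unit vectors $w_i\in W_i$, we can choose an index $j$, digit by digit, such that $|w_i(j)|\ge d^{-1/2}$ for every $i$. Since $\|w_i\|_{\ell^1}\le d^{1/2}$, the $j$-th entry of $B[w_1,\dots,w_{m-1},\cdot]$ is at least $\frac12c_1d^{-(m-1)/2}$ in absolute value.

Condition on $\zeta'$ in \eqref{eq:split}, and let $S=\{x:\zeta'+\sum x_jf_j\in\Omega_r\}$. Points within distance $1$ of $S$ correspond to points of $\Omega_{r+1}$, where \eqref{eq:crude} holds. For small $\eps$, Lemma \ref{le:sub} thus applies to $x\mapsto F(\zeta'+\sum x_jf_j)$ and gives the result.
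\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:ball} under Assumption \ref{as:ell}]
It is enough to find an admissible family such that $|\nabla F|\ge1/K$ on $\Omega_r$. Fix a point of $\Omega_r$. We apply \eqref{eq:lin} with $\lambda=r^{19/10}$, and use $G_\lambda(e^{-\lambda t}f)=e^{-\lambda t}G_0f$. For $f$ vanishing before $t_0$, this gives
\begin{equation}\label{eq:first}
|DF[Jf]|\le K\tn{G_0f}.
\end{equation}

Choose a smooth $\psi_0$, zero for $t\le3t_0$, with $\la\psi_0,\varphi\ra=1$ and with derivatives bounded uniformly in $\theta$. Let $\psi$ be the product of $\psi_0$ with a mollification of $J^{-1}$ at a small scale, depending on the data only through $M$, so that $\la J\psi,\varphi\ra\ge1/2$. Put $f=(\cA+Q)\psi$. By Proposition \ref{pr:apriori} and \eqref{eq:bony},
\[DF[Jf]=\la J\psi,\varphi\ra\ge\tfrac12,\qquad\sup_t\|f\|_{\cB^{-1/2-\kappa}_{5/2}}\lesssim r.\]

Let $f'$ be the spatial mollification of $f$ at scale $\tau$, extended by zero outside $[0,T]$. Let $f''$ be the time mollification of $f'$ at scale $\tau^6$. Then
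\[\|f-f'\|_{\cB^{-3/5}_{5/2}}\lesssim r\tau^{1/20},\qquad\|f'\|_{C^3(\T^3)}\lesssim r\tau^{-5}.\]
The primitive $H(t)=\int_{t_0}^t(f'-f'')$ is thus $O(r\tau)$ in $C^3(\T^3)$, and
\[G_0(f'-f'')=H+G_0(\Delta H-6\nabla I\cdot\nabla H).\]
By \eqref{eq:G} and \eqref{eq:first}, $|DF[J(f-f'')]|\le K\tau^{1/20}$. We choose $\tau$ of the form $1/K$ so that this is at most $1/8$.

The function $Jf''$ vanishes for $t\le\frac52t_0$, and its space-time $C^{2/5}$ norm is at most $K$. Extend it to an even, $2T$-periodic function of time. Let $\chi(t)$ be smooth, equal to $0$ for $t\le2t_0$ and to $1$ for $t\ge\frac52t_0$. By \eqref{eq:first}, a Fej\'er mean $p$ of $Jf''$ of degree at most $K$ satisfies $DF[\chi p]\ge1/4$. Its coefficients are bounded by $K$. Let $h_1,\dots,h_d$ be the products of $\chi$ with the real space-time trigonometric monomials of degree at most $K$. This family is deterministic, and we have shown that $\max_j|DF[h_j]|\ge1/K$ on $\Omega_r$.

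By Assumption \ref{as:ell} and the closed graph theorem, there is an integer $l$ such that every smooth $h$ on $[-1,T+1]\times\T^3$ is the restriction of some $R*\tilde f$ with $\|\tilde f\|_2\lesssim\|h\|_{C^l}$. We apply this to each $h_j$ and divide by a suitable $K$. This gives the required admissible family.
\end{proof}

\section{Some technical proofs}\label{sec:tech}

In this section, an exponent $\alpha-$ stands for any number smaller than $\alpha$.

\subsection{The stochastic terms}
For white noise the following lemma is standard \cite{CC,MWX,JP}. We check that the boundedness of $\hat R$ is all that it requires.

\begin{lemma}\label{le:trees}
The fields
\[\Psi,\quad\Psi_2,\quad I,\quad Y,\quad Y\circ\Psi,\quad I\circ\Psi_2-b,\quad\nabla I\circ\nabla I-b,\quad Y\circ\Psi_2-3b\Psi\]
converge in probability in $C([-1,T];\cC^{\alpha-})$, with $\alpha=-\frac12,-1,1,\frac12,0,0,0,-\frac12$ respectively. Moreover, $I$ converges in $C_t^{1/2-}L^\infty$ and $Y$ converges in $C_t^{1/4-}L^\infty$.
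\end{lemma}

\begin{proof}
We use the usual consequence of hypercontractivity and Kolmogorov's criterion, see \cite{MWX}. It suffices to bound the second moment of the $n$-th Fourier coefficient by $\la n\ra^{-3-2\alpha}$, up to arbitrarily small powers of $\la n\ra$, to do the same for time increments, and to show that each coefficient converges in $L^2$.

For $p=(\omega,k)\in\R\times\Z^3$, let $\ell(p)=i\omega+1+4\pi^2|k|^2$, $\la p\ra=|\ell(p)|^{1/2}$ and $\la k\ra=\la(0,k)\ra$. We use the elementary bounds
\[\int\la p\ra^{-s}d\omega\lesssim\la k\ra^{2-s}\quad(s>2),\qquad\la\cdot\ra^{-s}*\la\cdot\ra^{-s'}\lesssim\la\cdot\ra^{5-s-s'}\quad(s,s'<5<s+s').\]
The spectral density $S$ of $\Psi$ is $O(\la p\ra^{-4})$, uniformly in $\eps$. Hence $S^{*j}\lesssim\la p\ra^{j-5}$ for $j=1,2,3$. The spectral densities of $\Psi_2$, $I$ and $Y$ are thus $O(\la p\ra^{-3})$, $O(\la p\ra^{-7})$ and $O(\la p\ra^{-6})$. This gives the bounds for the first four fields, including the time regularity of $I$ and $Y$.

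Consider next $\cL^{-1}\Psi_i\circ\Psi_j$, with $(i,j)\in\{(3,1),(2,2),(3,2)\}$. The required bound is $\la n\ra^{i+j-7}$. Let $\chi$ be the symbol of $\circ$, write $q=(\omega_q,k_q)$, and set $S^{*0}=\delta_0$. By Wick's formula, the component with $l$ contractions contributes at most a constant times
\[\int_{k+k'=n}|K_l(p,p')|^2S^{*(i-l)}(dp)\,S^{*(j-l)}(dp'),\qquad
K_l(p,p')=\int\frac{\chi(k+k_q,k'-k_q)}{\ell(p+q)}S^{*l}(dq).\]
On the support of $\chi$, the quantities $\la k+k_q\ra$ and $\la k'-k_q\ra$ are comparable, and are at least $c\la n\ra$.

For $l=0$ the contribution is at most $C\sum_{\la k\ra\gtrsim\la n\ra}\la k\ra^{i+j-10}\lesssim\la n\ra^{i+j-7}$.

For $l=1$ we have $|K_1|\lesssim(\la p\ra+\la n\ra)^{-1}$. If $j=1$, this gives $\la n\ra^{-3}$. If $j=2$, it gives
\[\sum_k(\la k\ra+\la n\ra)^{-2}\la k\ra^{i-4}\la n-k\ra^{-2}\lesssim\la n\ra^{i-5}.\]

For $l=2$ and $i=2$, the component is the constant $b=2K_2(0,0)$. For $l=2$ and $i=3$, subtracting $3b\Psi$ replaces the kernel $6K_2(p,0)$ by $6(K_2(p,0)-K_2(0,0))$. We have $|\chi(k+k_q,-k_q)-1|\lesssim1\wedge(|k|/\la k_q\ra)$. We also have $|\ell(p+q)^{-1}-\ell(q)^{-1}|\lesssim\la p\ra\la q\ra^{-3}$ for $\la q\ra\ge C\la p\ra$, and the region $\la q\ra\le C\la p\ra$ contributes a logarithm. So the new kernel is $O(\log(1+\la p\ra))$, and the contribution is $O(\la n\ra^{-2}\log^2(1+\la n\ra))$.

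On the support of $\chi$, the symbol of $\nabla I\circ\nabla I$ is bounded by a multiple of that of $I\circ\Psi_2$. Its non-constant components therefore obey the same bounds. By stationarity its mean is $b-\E I^2$, and $\E I^2$ converges.

A time increment multiplies the integrands by at most $C|t-s|^\delta\la p\ra^{2\delta}\la p'\ra^{2\delta}$. For small $\delta$, this costs a factor $|t-s|^\delta\la n\ra^{4\delta}$ in the bounds. Finally, $\hat\rho_\eps\to1$ boundedly, so each Fourier coefficient converges in $L^2$ by dominated convergence.
\end{proof}

\subsection{The transform}
We need two commutator estimates, valid for $f\in\cC^\alpha$ with $0<\alpha<1$ and $g\in\cC^\beta$. By \cite[Lemma 2.4]{GIP}, the map $\operatorname{com}(f,g,g')=(f\prec g)\circ g'-f(g\circ g')$ is bounded into $\cC^{\alpha+\beta+\gamma}$ for $g'\in\cC^\gamma$ and $\beta+\gamma<0<\alpha+\beta+\gamma$. By \cite[Appendix A]{MW}, for $\gamma\ge\alpha+\beta$,
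\[\|e^{t\Delta}(f\prec g)-f\prec e^{t\Delta}g\|_{\cC^\gamma}\lesssim t^{(\alpha+\beta-\gamma)/2}\|f\|_{\cC^\alpha}\|g\|_{\cC^\beta}.\]

\begin{proof}[Proof of Proposition \ref{pr:data}]
Let $\Theta$ solve the linear equation
\[\cL\Theta=-3U\prec\Psi_2,\qquad U=\Theta-Y,\qquad\Theta(-1)=0.\]
Since $\|U\prec\Psi_2\|_{\cC^{-1-}}\lesssim\|U\|_\infty$, the field $\Theta$ converges in $C_t\cC^{1-}\cap C_t^{1/2-}L^\infty$. With $S_t=e^{t(\Delta-1)}$, the remainder $\Theta^\sharp=\Theta+3U\prec I$ is given by
\begin{align*}
\tfrac13\Theta^\sharp(t)={}&U(t)\prec S_{t+1}I(-1)-\int_{-1}^t\big[S_{t-s},U(s)\prec\big]\Psi_2(s)\,ds\\
&+\int_{-1}^t(U(t)-U(s))\prec S_{t-s}\Psi_2(s)\,ds.
\end{align*}
Both integrands are $O((t-s)^{-7/8-})$ in $\cC^{5/4}$, so $\Theta^\sharp$ converges in $C([0,T];\cC^{5/4})$. The field $\mathcal E=\cL\Theta+3\Psi_2U+9b(\Psi+U)$ can be written as
\[\mathcal E=3U\succ\Psi_2-3(Y\circ\Psi_2-3b\Psi)-9U(I\circ\Psi_2-b)-9\operatorname{com}(U,I,\Psi_2)+3\Theta^\sharp\circ\Psi_2.\]
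By Lemma \ref{le:trees}, it converges in $C([0,T];\cC^{-1/2-})$. So do $|\nabla I|^2-b$, $\Psi U$ and $\Psi U^2$. For the last one we use
\[U^2\circ\Psi=2U(U\circ\Psi)+2\operatorname{com}(U,U,\Psi)+(U\circ U)\circ\Psi.\]

Put $\bar u=\Psi+U$. Then $\bar u+y$ solves the equation in \eqref{eq:reg} if and only if
\[(\cL+3\Psi_2+9b)y=-\mathcal E-3\Psi(U+y)^2-(U+y)^3+\mathfrak m_\eps(\bar u+y)+h.\]
Since $(\partial_t-\Delta)I=\Psi_2-I$, we have
\[J^{-1}(\cL+3\Psi_2+9b)(Jv)=\cA v+\big(1+3I-9(|\nabla I|^2-b)\big)v.\]
This yields \eqref{eq:v}, with
\begin{gather*}
Z_2=-3J\bar u,\qquad Z_1=9(|\nabla I|^2-b)-1-3I+\mathfrak m_\eps-6\Psi U-3U^2,\\
Z_0=J^{-1}(\mathfrak m_\eps\bar u-\mathcal E-3\Psi U^2-U^3).
\end{gather*}
All three converge in $C([0,T];\cC^{-1/2-\kappa})$.
\end{proof}

\subsection{Local theory}

\begin{proof}[Proof of Lemma \ref{le:prop}]
The function $y(t)=P_{s,t}f$ solves
\[y(t)=e^{(t-s)\Delta}f-6\int_s^te^{(t-t')\Delta}(\nabla I\cdot\nabla y)(t')\,dt',\]
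and $\|\nabla I\cdot\nabla y\|_{\cB^{-\kappa}_p}\lesssim\|y\|_{\cB^{1+2\kappa}_p}$. The singular Gronwall lemma gives
\[\|y(t)\|_{\cB^{1+2\kappa}_p}\lesssim(t-s)^{-(1+2\kappa-\alpha)_+/2}\|f\|_{\cB^\alpha_p}.\]
The integral term is therefore bounded in $\cB^\beta_p$ by
\[C(t-s)^{1-(\beta+\kappa)_+/2-(1+2\kappa-\alpha)_+/2}\|f\|_{\cB^\alpha_p}.\]
This proves the main estimate for $p=q$. Taking $\beta=\kappa$ and $\alpha\in\{0,1-\kappa\}$ gives the last two bounds. For $p<q$, we split $[s,t]$ into finitely many equal pieces and alternate the case $p=q$ with Besov embeddings. The $L^q$ bound follows by interpolation between two values of $\beta$ of opposite signs.
\end{proof}

The same computation shows that $P_{s,t}$ is locally Lipschitz in $I$ for all these bounds.

\begin{proof}[Proof of Lemma \ref{le:local}]
Take $s=0$, and set $\eta=0$ when $\mathbb B=C(\T^3)$. We seek mild solutions in the space with norm
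\[\sup_{0<t\le\tau}\big(t^{-\eta/2}\|v(t)\|_\infty+t^{(\sigma-\eta)/2}\|v(t)\|_{\cC^\sigma}\big).\]
On bounded sets, \eqref{eq:bony} gives
\[\|J^2v^3\|_\infty\lesssim t^{3\eta/2},\qquad\|Z_2v^2+Z_1v+Z_0\|_{\cC^{-1/2-\kappa}}\lesssim t^{\eta-\sigma/2}.\]
Both exponents exceed $-1$. By Lemma \ref{le:prop}, the Duhamel integrals of these terms and of $J^{-1}h$ are $O(\tau^c)$ for some $c>0$, in this norm and in $L^\infty_t\mathbb B$. So are their Lipschitz constants. The fixed point map is thus a contraction for small $\tau$. It is polynomial in $(v,v(0),h)$ and locally Lipschitz in $\bZ$, which gives the stated dependence. The last claim follows from the final bound of Lemma \ref{le:prop}, by density.
\end{proof}

\subsection{The a priori bound}

\begin{proof}[Proof of Proposition \ref{pr:apriori}]
We remove the drift from the energy estimate by means of a weight. On an interval $[s,s']\subset(0,T]$, let $w$ solve the backward equation
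\[-\partial_tw=\Delta w+6\operatorname{div}(w\nabla I),\qquad w(s')=1.\]
We have $\|\operatorname{div}(w\nabla I)\|_{\cC^{-1-\kappa}}\lesssim\|w\|_{\cC^{3/4}}$. Hence $\|w\|_{\cC^{3/4}}\lesssim1$ and $\frac12\le w\le2$, provided that $s'-s$ is small in terms of $M$. Every smooth $f$ satisfies $\frac d{dt}\int wf=\int w\,\cA f$. For $f=v^4$ this reads
\[\frac d{dt}\int wv^4+12\int wv^2|\nabla v|^2+4\int wJ^2v^6=4\sum_{j=0}^2\la wZ_j,v^{3+j}\ra+4\int wJ^{-1}hv^3.\]
Let $D=1+\|v\|_6^6+\|v\nabla v\|_2^2$. For $l\in\{3,4,5\}$ we have $\|v^l\|_1\le D^{5/6}$ and $\|\nabla v^l\|_1\lesssim\|v^{l-2}\|_2\|v\nabla v\|_2\lesssim D$. By duality and interpolation,
\[|\la wZ_j,v^l\ra|\lesssim\|v^l\|_{\cB^\sigma_1}\lesssim D^{1-(1-\sigma)/6}.\]
With $V=\int wv^4\lesssim D^{2/3}$, Young's inequality then gives
\begin{equation}\label{eq:energy}
V'+cD\le C(1+\|h(t)\|_2^2).
\end{equation}
The function $\tilde V(t)=V(t)-C\int_s^t(1+\|h\|_2^2)$ satisfies $\tilde V'\le-c\tilde V_+^{3/2}$. So $V(t)\lesssim(t-s)^{-2}+r^2$, whatever the value of $V(s)$. We cover the time interval by boundedly many such intervals and integrate \eqref{eq:energy}. For $t\ge t_0/2$, this gives
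\[\|v(t)\|_4^4+\int_{t_0/2}^tD\lesssim r^2.\]

Next, write the right-hand side of \eqref{eq:v} as $f_1+f_2$, where
\[f_1=-J^2v^3+J^{-1}h+v^2\succeq Z_2,\qquad f_2=v^2\prec Z_2+Z_1v+Z_0.\]
Since $\|v^2\|_{H^1}^2\lesssim D$, \eqref{eq:bony} shows that $f_1$ is $O(r)$ in $L^2_{t,x}$ after time $t_0/2$. It also shows that $\|f_2\|_{\cB^{-1/2-\kappa}_2}\lesssim r+\|v\|_{\cB^{1-\kappa}_2}$. We apply Duhamel's formula from time $t_0/2$, using Lemma \ref{le:prop}, and the Cauchy--Schwarz inequality in time for $f_1$. We get
\[\|v(t)\|_{\cB^{1-\kappa}_2}\lesssim r(t-t_0/2)^{-1/2}+\int_{t_0/2}^t(t-s)^{-3/4}\|v(s)\|_{\cB^{1-\kappa}_2}\,ds.\]
The singular Gronwall lemma gives the second bound of the proposition.

Finally, we interpolate between $L^4$ and $\cB^{1-\kappa}_2$ with parameter $\vartheta=\sigma/(1-\kappa)$. This bounds $v(t)$ in $\cB^\sigma_q$ by $Cr^{(1+\vartheta)/2}\le Cr^{3/4+2\kappa}$, where $\frac1q=\frac{1+\vartheta}4\le\frac25$. The third bound follows.
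\end{proof}

\begin{thebibliography}{99}
\bibitem{AKSS} A. Agrachev, S. Kuksin, A. Sarychev, A. Shirikyan, \emph{On finite-dimensional projections of distributions for solutions of randomly forced PDE's}, arXiv:math/0603295.
\bibitem{AS} A. Agrachev, A. Sarychev, \emph{Navier--Stokes equations: controllability by means of low modes forcing}, J. Math. Fluid Mech. 7 (2005).
\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier analysis and nonlinear partial differential equations}, Springer, 2011.
\bibitem{BDFT} I. Bailleul, N. V. Dang, L. Ferdinand, T. D. T\^o, \emph{$\Phi^4_3$ measures on compact Riemannian $3$-manifolds}, arXiv:2304.10185.
\bibitem{BM} Y. Bakhtin, J. C. Mattingly, \emph{Malliavin calculus for infinite-dimensional systems with additive noise}, J. Funct. Anal. 249 (2007).
\bibitem{BAL} G. Ben Arous, R. L\'eandre, \emph{D\'ecroissance exponentielle du noyau de la chaleur sur la diagonale (II)}, Probab. Theory Related Fields 90 (1991).
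\bibitem{Bor} C. Borell, \emph{The Brunn--Minkowski inequality in Gauss space}, Invent. Math. 30 (1975).
\bibitem{CHLT} T. Cass, M. Hairer, C. Litterer, S. Tindel, \emph{Smoothness of the density for solutions to Gaussian rough differential equations}, Ann. Probab. 43 (2015).
\bibitem{CLL} T. Cass, C. Litterer, T. Lyons, \emph{Integrability and tail estimates for Gaussian rough differential equations}, Ann. Probab. 41 (2013).
\bibitem{CC} R. Catellier, K. Chouk, \emph{Paracontrolled distributions and the 3-dimensional stochastic quantization equation}, Ann. Probab. 46 (2018).
\bibitem{DHYZ} P. Duch, M. Hairer, J. Yi, W. Zhao, \emph{Ergodicity of infinite volume $\Phi^4_3$ at high temperature}, arXiv:2508.07776.
\bibitem{GL} P. Gassiat, C. Labb\'e, \emph{Existence of densities for the dynamic $\Phi^4_3$ model}, arXiv:1711.08332.
\bibitem{GeH} A. Gerasimovi\v cs, M. Hairer, \emph{H\"ormander's theorem for semilinear SPDEs}, Electron. J. Probab. 24 (2019).
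\bibitem{GHM} N. Glatt-Holtz, D. Herzog, J. C. Mattingly, \emph{Scaling and saturation in infinite-dimensional control problems with applications to stochastic partial differential equations}, Ann. PDE 4 (2018).
\bibitem{GIP} M. Gubinelli, P. Imkeller, N. Perkowski, \emph{Paracontrolled distributions and singular PDEs}, Forum Math. Pi 3 (2015).
\bibitem{Hai} M. Hairer, \emph{A theory of regularity structures}, Invent. Math. 198 (2014).
\bibitem{HM11} M. Hairer, J. C. Mattingly, \emph{A theory of hypoellipticity and unique ergodicity for semilinear stochastic PDEs}, Electron. J. Probab. 16 (2011).
\bibitem{HM18} M. Hairer, J. C. Mattingly, \emph{The strong Feller property for singular stochastic PDEs}, Ann. Inst. Henri Poincar\'e Probab. Stat. 54 (2018).
\bibitem{HS} M. Hairer, P. Sch\"onbauer, \emph{The support of singular stochastic partial differential equations}, Forum Math. Pi 10 (2022).
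\bibitem{HMP} R. Herry, D. Malicet, G. Poly, \emph{Superconvergence phenomenon in Wiener chaoses}, Ann. Probab. 52 (2024).
\bibitem{JP} A. Jagannath, N. Perkowski, \emph{A simple construction of the dynamical $\Phi^4_3$ model}, Trans. Amer. Math. Soc. 376 (2023).
\bibitem{LLS} R. Liu, K. Lu, L. Shi, \emph{Polynomial mixing for the 3D damped cubic nonlinear Schr\"odinger equation with degenerate noise}, arXiv:2609.08645.
\bibitem{MP} J. C. Mattingly, \'E. Pardoux, \emph{Malliavin calculus for the stochastic 2D Navier--Stokes equation}, Comm. Pure Appl. Math. 59 (2006).
\bibitem{MoW} A. Moinat, H. Weber, \emph{Space-time localisation for the dynamic $\Phi^4_3$ model}, Comm. Pure Appl. Math. 73 (2020).
\bibitem{MW} J.-C. Mourrat, H. Weber, \emph{The dynamic $\Phi^4_3$ model comes down from infinity}, Comm. Math. Phys. 356 (2017).
\bibitem{MWX} J.-C. Mourrat, H. Weber, W. Xu, \emph{Construction of $\Phi^4_3$ diagrams for pedestrians}, in From particle systems to partial differential equations, Springer, 2017.
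\bibitem{Rom} M. Romito, \emph{A simple method for the existence of a density for stochastic evolutions with rough coefficients}, Electron. J. Probab. 23 (2018).
\bibitem{Sch} P. Sch\"onbauer, \emph{Malliavin calculus and densities for singular stochastic partial differential equations}, Probab. Theory Related Fields 186 (2023).
\end{thebibliography}

\end{document}
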